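\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\mS}{\mathcal{S}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Picard numbers of quintic surfaces via pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Sch\"utt's theorem that each integer from 1 to 45
is the geometric Picard number of a quintic surface over $\Q$.
Two formulas for the generic Picard number of a pencil account for all values
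but 43 and 45, which come from Delsarte surfaces.
Every computation can be done by hand.
\end{abstract}

\maketitle

\section{Introduction}

The Picard number $\rho$ of a smooth complex projective surface lies between $1$ and $h^{1,1}$.
It can jump in families, and it is usually hard to decide which values are taken
by the surfaces of a given type.
For quintics, where $h^{1,1}=45$, the question was settled by Sch\"utt.
As in his work, a \emph{quintic} is a surface of degree $5$ in $\PP^3$
with at worst rational double points,
and its Picard number is the geometric Picard number of the minimal resolution.

\begin{Theorem}[Sch\"utt \cite{S15}]
\label{thm}
Every integer from $1$ to $45$ is the Picard number of a quintic defined over $\Q$.
\end{Theorem}

Several values congruent to $1$ modulo $4$ go back to Shioda's study of cyclic quintics \cite{Sh81},
and most odd values were found among Delsarte surfaces in \cite{S11}.
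The proof in \cite{S15}, the only one we know of, treats the remaining 27 values one at a time.
It uses $p$-adic deformations, obstructions to lifting divisors, K3 quotients
and point counts by machine.
For smooth quintics the problem remains open;
the value $43$ was reached recently by Yu and Zhu \cite{YZ}.

Our proof works with pencils in place of individual surfaces.
By Hilbert irreducibility, the generic Picard number of a pencil over $\Q$
is attained at infinitely many rational parameters,
and the generic Picard number can be computed from monodromy.
We carry this out for two kinds of pencils, with parameter $c$:
\begin{itemize}
\item
For level surfaces $f(x,y,z)=c$ of suitable Morse polynomials,
$\rho$ is the number of curves at infinity (Proposition \ref{prop:level}).
This gives $\rho=1,\dots,32$.
\item
For the surfaces $w^4=(x-c)\,g(x,y)$ with suitable quartics $g$, we have $\rho=53-2a-b$.
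Here $a$ counts the solutions of $g=\partial g/\partial y=0$,
and $b$ counts their distinct $x$-coordinates (Proposition \ref{prop:twist}).
This gives $\rho=33,\dots,42$ and $44$.
\end{itemize}
For $43$ and $45$ we take two surfaces from \cite{S11} and include the short verification.
No result of \cite{S15} is used.
On the other hand, \cite{S15} supplies an explicit equation for each Picard number,
whereas we do not single out a rational value of $c$.

Section \ref{s:pencils} contains two general lemmas on pencils.
The two formulas are proved and applied in Sections \ref{s:low} and \ref{s:high}.
Section \ref{s:del} deals with the Delsarte surfaces and completes the proof.

\section{Picard numbers in pencils}
\label{s:pencils}

Homology and cohomology have rational coefficients unless stated otherwise.
Let $X=\{F=0\}$ be a quintic and $S$ its minimal resolution.
Then $b_2(S)=53$, and the holomorphic $2$-forms on $S$ are the residues of $L\,\Omega/F$,
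where $L$ is a linear form and $\Omega$ is the standard twisted $3$-form on $\PP^3$.
We identify $H^2(S)$ with $H_2(S)$.
By the Lefschetz theorem on $(1,1)$-classes, $\NS(S)\otimes\Q$ consists of the classes
on which all these forms have period zero.

\subsection{Set-up}
\label{ss:setup}

Let $F,G\in\Q[x,y,z,w]$ be coprime forms of degree $5$ such that
\[
X_c=\{F=cG\}
\]
is a quintic in the above sense for all but finitely many $c$.
Apply Bertini's theorem and spread out the minimal resolution of the generic fibre.
This gives a finite Galois-stable set $\Sigma\subset\bar\Q$, which we are free to enlarge,
with two properties.
For $c$ in $B=\Aff^1\setminus\Sigma$ the surface $X_c$ is smooth outside $\{G=0\}$,
and the minimal resolutions $S_c$ form a smooth projective family $\mS\to B$ over $\Q$.

If $c\in\C$ is transcendental, then $S_c$ is a geometric generic fibre.
We call $\rho(S_c)$ the \emph{generic Picard number} and write
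\[
N=\NS(S_c)\otimes\Q .
\]
This space is spanned by curves defined over the algebraic closure of $\Q(c)$,
and these spread out over finite covers of $B$.
Hence the classes in $N$ stay algebraic under parallel transport.
In particular, $N$ is stable under monodromy,
and a class lies in $N$ if and only if its periods vanish identically as functions of the parameter.

\subsection{Specialisation}

The following lemma is well known; see Terasoma \cite{Te}, Andr\'e \cite[\S5]{An}
and the account in \cite{MP}. We recall the argument.

\begin{Lemma}
\label{lem:spec}
For infinitely many $t\in B(\Q)$, the surface $S_t$ has the generic Picard number.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be the image of the arithmetic fundamental group of $B$
acting on the \'etale cohomology $H^2(\,\cdot\,,\Q_\ell(1))$ of a geometric fibre.
It is a compact $\ell$-adic Lie group.
Serre's form of Hilbert irreducibility \cite[\S10.6]{Se} says that,
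for all $t\in B(\Q)$ outside a thin set,
the image of $\Gal(\bar\Q/\Q)$ acting on the cohomology of the fibre at $t$ is all of $\Gamma$.

For such $t$, the group $\NS(S_t)$ is fixed by an open subgroup of $\Gamma$,
hence by a subgroup of finite index in $\pi_1(B(\C),t)$.
Its classes therefore extend to flat sections over a connected finite \'etale cover of $B$.
A global flat section which has type $(1,1)$ at one point has this type everywhere
\cite[\S4.1]{De}.
So $\rho(S_t)\le\dim N$. The reverse inequality was seen in \ref{ss:setup}.
\end{proof}

\subsection{Monodromy}

The next lemma is a variant of Lefschetz' approach to the Noether--Lefschetz theorem
(see \cite[Ch.~3]{Vo}).
For related results on linear systems with base locus,
see Lopez \cite{Lo} and Brevik--Nollet \cite{BN}.

Fix a transcendental $c$ and join it to the points $s\in\Sigma$ by arcs which meet only at $c$.
Let $M_s$ be the monodromy on $H_2(S_c)$ of the loop which follows the arc and encircles $s$.
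These loops generate $\pi_1(B(\C),c)$.
Let $N_G\subset N$ be spanned by the curves on $S_c$ lying over $\{G=0\}$.
It contains the exceptional curves and the hyperplane class.

\begin{Lemma}
\label{lem:pencil}
We have $N=N_G+\sum_{s\in\Sigma}(M_s-1)N$.
\end{Lemma}

\begin{proof}
Put $N'=\sum_s(M_s-1)N$, so that monodromy acts trivially on $N/N'$.
Let $C\subset S_c$ be an irreducible curve defined over the algebraic closure of $\Q(c)$.
Its Zariski closure over $\bar\Q$ is a divisor $\mathcal C$ on $\mS$
which cuts out on $S_c$ a sum of monodromy translates of $C$.
Thus $\mathcal C|_{S_c}$ is congruent to a positive multiple of $C$ modulo $N'$.

The part of $\mS$ where $G\neq0$ is an open subset of $\PP^3\setminus\{G=0\}$,
so its class group is finite.
Hence a multiple of $\mathcal C$ is linearly equivalent to a divisor supported over $\{G=0\}$.
It follows that $\mathcal C|_{S_c}\in N_G$, and so $C\in N_G+N'$.
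\end{proof}

\section{Picard numbers 1 through 32}
\label{s:low}

\subsection{Level surfaces}

Let $Q,P_3,P_2,P_1\in\Q[x,y,z]$ be forms of degrees $5,3,2,1$.
Assume that the plane curve $Q=0$ has only nodes as singularities,
and let $r$ be the number of its irreducible components over $\C$.
Consider the pencil
\begin{equation}
\label{eq:level}
X_c:\quad Q+P_3w^2+P_2w^3+P_1w^4=c\,w^5 .
\end{equation}
For each node $p$ of the curve, put
\[
k_p=\begin{cases}
1 & \text{if } P_3(p)\neq0,\\
2 & \text{if } P_3(p)=0,\ P_2(p)\neq0,\\
3 & \text{if } P_3(p)=P_2(p)=0.
\end{cases}
\]

\begin{Proposition}
\label{prop:level}
For $P_1$ in a non-empty Zariski open set, the general member of \eqref{eq:level} is a quintic,
and the generic Picard number is $r+\sum_pk_p$.
\end{Proposition}

\begin{proof}
Along $w=0$, the surface $X_c$ is singular exactly at the nodes $p$.
Work in an affine chart around $p$.
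The Morse lemma with parameter $w$ brings the equation into the form
\[
uv+P_3(p)w^2+P_2(p)w^3+(P_1(p)+\kappa_p)w^4+O(w^5)=0,
\]
where the constant $\kappa_p$ depends only on $Q$ and $P_3$.
We require $P_1(p)+\kappa_p\neq0$.
After absorbing a unit into $u$, the equation becomes $uv=w^{k_p+1}$ for every $c\in\C$.
So $p$ has type $A_{k_p}$, and the family of pairs $(X_c,X_c\cap\{w=0\})$
is locally analytically trivial along $w=0$.
We may thus resolve these points simultaneously over all of $\C$.
The curves over $w=0$ then form a relative normal crossing divisor,
whose fibre $D_c$ has $r+\sum k_p$ components.

The complement of $D_c$ is the level surface $Z_c=\{f=c\}\subset\C^3$ of $f=Q+P_3+P_2+P_1$.
For general $P_1$ the critical points of $f$ are non-degenerate,
by generic smoothness of the gradient map.
They also have distinct critical values.
Indeed, the gradient of a critical value with respect to the coefficients of $P_1$
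is the critical point itself, so two such values cannot agree identically.
For such $P_1$, the only degenerations of our family are fibres with a single node,
and Picard--Lefschetz theory applies \cite[Ch.~2, 3]{Vo}.

First, $\C^3$ is obtained up to homotopy from a smooth $Z_c$ by attaching $3$-cells.
Hence $H_3(S_c,D_c)\cong H^1(Z_c)=0$, so $H_2(D_c)\to H_2(S_c)$ is injective.
That is, $\dim N_G=r+\sum k_p$.

Second, $M_s=1$ unless $s$ is a critical value,
in which case the image of $M_s-1$ lies in the line spanned by the vanishing cycle $\delta$.
The form $dx\wedge dy\wedge dz/df$ is holomorphic on $S_c$.
In Morse coordinates $f=s+u_1^2+u_2^2+u_3^2$, its period over $\delta$
is asymptotic to a non-zero multiple of $\sqrt{c-s}$ as $c\to s$.
Therefore $\delta\notin N$, and $(M_s-1)N\subset N\cap\Q\delta=0$.
Lemma \ref{lem:pencil} gives $N=N_G$.
\end{proof}

\subsection{Picard numbers 1 through 25}
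\label{ss:25}

We use the following curves $Q=0$, where $n$ denotes the number of nodes.
\[
\begin{array}{l|c|c|c}
\text{curve} & r & n & r+n,\dots,r+2n\\
\hline
\text{smooth} & 1 & 0 & 1\\
\text{irreducible with one node} & 1 & 1 & 2,3\\
\text{irreducible with three nodes} & 1 & 3 & 4,\dots,7\\
\text{a smooth conic and a smooth cubic} & 2 & 6 & 8,\dots,14\\
\text{five lines} & 5 & 10 & 15,\dots,25
\end{array}
\]
Each exists over $\Q$ with rational nodes.
For the second and third rows, take a general curve of degree $5$
which is singular at one or three coordinate points.
For the fourth, take a general cubic through six rational points of a smooth conic.
For the last, take rational lines $L_1,\dots,L_5$, no three of them concurrent.

For each node $p$ there is a cubic over $\Q$ through all the other nodes but not through $p$.
In the last row it consists of the three $L_i$ which miss $p$.
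In the other rows there are at most six nodes, no three collinear, so three lines again suffice.
Adding such cubic forms, we can make $P_3$ vanish at exactly a prescribed set of nodes.
Choose $P_2$ to vanish at no node.
Then $\sum k_p$ takes every value from $n$ to $2n$, which gives the last column.

\subsection{Picard numbers 26 through 32}
\label{ss:32}

Keep the five lines and put $P_3=0$.
If $P_2$ vanishes at exactly $j$ nodes, the generic Picard number is $25+j$.
Let $L$ be a general rational line, $L'$ a general rational line through $L_2\cap L_4$,
and $L''$ the line through $L_2\cap L_3$ and $L_4\cap L_5$.
They contain $0$, $1$ and $2$ nodes respectively, while $L_1$ contains four others.
The choices
\[
P_2=LL',\quad LL'',\quad L'L'',\quad L_1L,\quad L_1L',\quad L_1L'',\quad L_1L_2
\]
therefore give $j=1,\dots,7$.

\section{Picard numbers 33 through 42 and 44}
\label{s:high}

We now turn to fourfold cyclic covers of the plane whose branch curve contains a moving line.
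Their periods are Euler transforms of periods of curves,
so this is an instance of Katz' middle convolution \cite{Ka}.
Quadratic twists of elliptic surfaces with a moving branch point are similar; see \cite{DK}.
We shall not need the general theory.

\subsection{Quartic twists}

\begin{Lemma}
\label{lem:rdp}
Let $Q(x,y,z)=0$ be a curve of degree $5$ with only nodes and ordinary cusps as singularities.
Assume that it meets the line $z=0$ transversally, except possibly at nodes.
Then the surface $zw^4=Q$ has only rational double points.
\end{Lemma}

\begin{proof}
In the chart $z=1$ the singular points lie over the nodes and cusps,
and have types $A_3$ and $E_6$.
The point $[0,0,0,1]$ is smooth.
A singular point with $z=0$ satisfies $Q=Q_x=Q_y=0$, so it lies over a node,
and then $w^4=Q_z=0$.
It is an isolated double point whose quadratic part has rank $2$, hence of type $A$.
\end{proof}

Let $g\in\Q[x,y]$ have total degree $4$ and be monic as a polynomial in $y$.
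Write $\hat g(x,y,z)$ for its homogenisation. We assume:
\begin{enumerate}
\item[(i)] no polynomial $g(s,y)$, $s\in\C$, has a root of multiplicity greater than $2$;
\item[(ii)] for general $c$, the curve $(x-cz)\hat g=0$ satisfies the hypotheses of Lemma \ref{lem:rdp}.
\end{enumerate}
Call $p=(s,y_p)$ \emph{critical} if $y_p$ is a double root of $g(s,y)$.
Let $a$ be the number of critical points, and $b$ the number of their distinct $x$-coordinates.
At most two critical points lie over any $s$.

\begin{Proposition}
\label{prop:twist}
The pencil $X_c:\ zw^4=(x-cz)\,\hat g(x,y,z)$ has generic Picard number $53-2a-b$.
\end{Proposition}

\begin{proof}
Here $G=z\hat g$. We enlarge $\Sigma$ to contain the $x$-coordinates of the critical points.
Let $c$ be transcendental and consider the affine part of $X=X_c$,
\[
Z:\quad w^4=(x-c)\,g(x,y).
\]

\emph{Step 1: reduction to $Z$.}
The curve $D=X\setminus Z$ is a union of lines through $[0,0,0,1]$, so $H^1(D)=0$.
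Since $X$ is a rational homology manifold, duality gives
\[
V:=H_2(Z)\cong H^2(X,D)=\ker\bigl(H^2(X)\to H^2(D)\bigr).
\]
Thus $V$ is the orthogonal complement in $H_2(S_c)$ of the exceptional curves and the lines of $D$.
These curves span $N_G$.
Indeed, any other curve over $\{G=0\}$ has the form $w=g_i=0$
for an irreducible factor $g_i$ of $g$ over $\C$,
and four times this curve is the divisor of $g_i$ on $Z$.
As $N_G$ contains the hyperplane class, it is non-degenerate by the Hodge index theorem.
So $H_2(S_c)=N_G\oplus V$, compatibly with monodromy.
With $N_0=N\cap V$ we obtain
\begin{equation}
\label{eq:N0}
\rho(S_c)=53-\dim V+\dim N_0,\qquad N_0=\sum_{s\in\Sigma}(M_s-1)N_0,
\end{equation}
the second equality by Lemma \ref{lem:pencil}.

\emph{Step 2: the homology of $Z$.}
Project $Z$ to the $x$-line.
For $x\neq c$, the fibre $C_x$ is a fourfold cover of the $y$-line branched at the roots of $g(x,y)$.
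No root escapes to infinity, as $g$ is monic in $y$.
So the projection is a topological fibre bundle outside $\Sigma\cup\{c\}$,
and $Z$ is homotopy equivalent to the union of the preimages $Y_s$
of our arcs from $c$ to $s\in\Sigma$.
The $Y_s$ meet in the fibre over $c$, which is an affine line. Hence
\[
V=\bigoplus_{s\in\Sigma}V_s,\qquad V_s=H_2(Y_s).
\]
For $x$ near $s$, each critical point $p$ over $s$ splits into two roots of $g(x,y)$.
The segment between them has as its preimage in $C_x$
a graph $\Gamma_p$ with two vertices and four edges.
Up to homotopy, $C_s$ arises from $C_x$ by collapsing each $\Gamma_p$ to a point.
Cut the arc in two at $x$.
The part of $Y_s$ on the side of $c$ is contractible, and the other part retracts to $C_s$.
Affine curves have no $H_2$, so Mayer--Vietoris gives
\begin{equation}
\label{eq:Vs}
V_s\cong\ker\bigl(H_1(C_x)\to H_1(C_s)\bigr)=\bigoplus_{p\text{ over }s}H_1(\Gamma_p).
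\end{equation}
In particular $\dim V=3a$.

\emph{Step 3: monodromy.}
Let $\Delta'\subset\Delta$ be small concentric discs around $s$,
and move $c$ along its arc into $\Delta'$.
The preimage $Z_\Delta$ of $\Delta$ is homotopy equivalent to $Y_s$.
For $x$ outside $\Delta'$, the function $((x-c)/(x-s))^{1/4}$ has a single-valued branch
equal to $1$ at infinity.
Dividing $w$ by it makes the equation of $Z$ independent of $c$ there.
By excision, $M_s$ acts trivially on $H_2(Z,Z_\Delta)$.
Therefore $(M_s-1)V\subset V_s$, and \eqref{eq:N0} gives
\begin{equation}
\label{eq:split}
N_0=\bigoplus_{s\in\Sigma}(N\cap V_s).
\end{equation}

\emph{Step 4: periods.}
Suppose that there are critical points over $s$.
We claim that $\dim(N\cap V_s)$ is one less than their number.
By \ref{ss:setup}, we may compute periods with $c$ close to $s$.
A basis of the holomorphic $2$-forms is
\[
\omega=\frac{dx\wedge dy}{w^3},\qquad x\omega,\qquad y\omega,\qquad w\omega .
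\]
Near a critical point $p$ over $s$, Weierstrass preparation gives
\[
g=(\text{unit})\cdot\bigl((y-\eta(x))^2-d(x)\bigr).
\]
The order $m$ of $d$ at $s$ is $1$, $2$ or $3$,
according as $p$ is a smooth point, a node or a cusp of $g=0$.
Define a $2$-chain $\tau_p$ on $Z$ by
\[
x=s+(c-s)\xi,\qquad y=\eta(x)+\theta\sqrt{d(x)}\qquad(0\le\xi\le1,\ -1\le\theta\le1),
\]
with continuous branches of $\sqrt d$ and $w$.
Its boundary lies in $w=0$, so it is fixed by $\sigma:w\mapsto iw$.
By \eqref{eq:Vs}, each element of $V_s$ can be written uniquely as
\[
\gamma=\sum_{p\text{ over }s}\ \sum_{j=0}^3n_{p,j}\,\sigma^j\tau_p,
\qquad n_{p,j}\in\Q,\quad\sum_jn_{p,j}=0 .
\]
The numbers $\alpha_p=\sum_ji^jn_{p,j}\in\Q(i)$ and $\beta_p=\sum_j(-1)^jn_{p,j}\in\Q$
are free coordinates on $V_s$.
Since $\sigma^*\omega=i\omega$, we have
\[
\int_\gamma\varphi\,\omega=\sum_p\alpha_p\int_{\tau_p}\varphi\,\omega\quad(\varphi=1,x,y),
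\qquad
\int_\gamma w\omega=\sum_p\beta_p\int_{\tau_p}w\omega .
\]
Lifting $\gamma$ to $S_c$ only adds chains in the exceptional curves, which do not affect periods.

For $k=2,3$, the pull-back of $dx\wedge dy/w^k$ to $\tau_p$ is
\[
\kappa\,(1+o(1))\;\xi^{m(2-k)/4}\,\bigl((1-\xi)(1-\theta^2)\bigr)^{-k/4}\,d\xi\wedge d\theta ,
\]
where $\kappa\neq0$ is independent of $(\xi,\theta)$ and the error is uniform as $c\to s$.
The displayed density is positive, and it is integrable because $m\le3$.
Hence, for $c$ near $s$,
\[
\int_{\tau_p}\omega\neq0,\qquad
\int_{\tau_p}y\omega=(y_p+o(1))\int_{\tau_p}\omega,\qquad
J_p:=\int_{\tau_p}w\omega\neq0 .
\]
There are at most two points $p$ over $s$, and their $y_p$ differ.
So the periods of $\omega$ and $y\omega$ over $\gamma$ vanish only if all $\alpha_p$ do.
Thus $\gamma\in N$ if and only if all $\alpha_p=0$ and $\sum_p\beta_pJ_p=0$ identically in $c$.

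For a single point $p$ this forces $\gamma=0$.
Suppose that there are two points $p,p'$.
For fixed $x$ between $s$ and $c$, the curve $v^2=(x-c)g(x,y)$, where $v=w^2$, has genus one.
Our two segments are disjoint and join its four branch points in pairs,
so their preimages are homologous up to sign on the compact curve.
Hence the integrals of $dy/v$ over the two segments agree up to sign.
The sign is constant by continuity, and integration over $x$ gives $J_p=\pm J_{p'}$.
So $N\cap V_s$ has dimension one, which proves the claim.

By \eqref{eq:split} we get $\dim N_0=a-b$,
and \eqref{eq:N0} gives $\rho(S_c)=53-3a+(a-b)$.
\end{proof}

\subsection{Picard numbers 33 through 42}
\label{ss:42}

Take $g=(y^2-x^2)\,h$ with $h$ from Table \ref{tab}.
The curve $g=0$ consists of four lines, or of two lines and a smooth conic.
The critical points are the affine intersection points of the components,
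together with the two points where the conic has a vertical tangent.

\begin{table}[ht]
\[
\begin{array}{c|l|c|c|c}
h & \text{$x$-coordinates of the critical points} & a & b & \rho\\
\hline
y^2+xy+x^2-y-2 & 0,\ 1,\ 1,\ -2,\ -\tfrac23,\ \tfrac13(-1\pm2\sqrt7) & 7 & 6 & 33\\
y^2+x^2-2 & 0,\ 1,\ 1,\ -1,\ -1,\ \pm\sqrt2 & 7 & 5 & 34\\
(y-1)(y-2x-9) & 0,\ 1,\ -1,\ -3,\ -4,\ -9 & 6 & 6 & 35\\
(y-1)(y-2x+3) & 0,\ 1,\ 1,\ -1,\ 2,\ 3 & 6 & 5 & 36\\
(y-1)(y-2x-1) & 0,\ 0,\ 1,\ -1,\ -1,\ -\tfrac13 & 6 & 4 & 37\\
(y-1)(y-2) & 0,\ 1,\ -1,\ 2,\ -2 & 5 & 5 & 38\\
(y-1)(y-x+2) & 0,\ 1,\ 1,\ -1,\ 3 & 5 & 4 & 39\\
(y-1)(y+1) & 0,\ 1,\ 1,\ -1,\ -1 & 5 & 3 & 40\\
(y-x-2)(y+x-4) & 0,\ 1,\ -1,\ 2 & 4 & 4 & 41\\
(y-x-2)(y+x-2) & 0,\ 0,\ 1,\ -1 & 4 & 3 & 42
\end{array}
\]
\caption{Generic Picard numbers of $w^4=(x-c)(y^2-x^2)\,h(x,y)$}
\label{tab}
\end{table}

In each row the components meet transversally in $\PP^2$, no three of them at one point,
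and the conic has no vertical tangent at an intersection point.
Every component is transversal to $z=0$, and none passes through $[0,1,0]$.
So (i) and (ii) hold, and Proposition \ref{prop:twist} gives the last column.

\subsection{Picard number 44}
\label{ss:44}

We take a plane section of the swallowtail,
\[
g=y^3-3(2x^2+1)\,y-(x^4+10x^2-2).
\]
Its discriminant with respect to $y$ is
\[
108(2x^2+1)^3-27(x^4+10x^2-2)^2=-27\,x^2(x^2-4)^3 .
\]
Since $2x^2+1\neq0$ at $x=0,\pm2$, there is no triple root.
So there are three critical points: a node over $0$ and ordinary cusps over $\pm2$.
The quartic meets $z=0$ only at $[0,1,0]$, where it is smooth with tangent $z=0$.
The line $x=cz$ crosses it there in a node.
Thus (i) and (ii) hold with $a=b=3$, and the generic Picard number is $44$.

\begin{Remark}
As a check, the general member of this pencil has singularities $A_{19}+2E_6+4A_3$.
The $43$ exceptional curves and the hyperplane class show directly that $\rho\ge44$.
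\end{Remark}

\section{Picard numbers 43 and 45}
\label{s:del}

The two surfaces in this section are from \cite{S11}, and the method is Shioda's \cite{Sh86}.

\subsection{Delsarte surfaces}

Let a quintic be defined by a sum $F$ of four monomials
whose exponent vectors are the rows of an invertible matrix $A$.
Choose $m>0$ such that $mA^{-1}$ is integral.
The monomial substitution with matrix $mA^{-1}$ turns $F$ into $u_1^m+\dots+u_4^m$.
It thus gives a dominant rational map from the Fermat surface of degree $m$ to $S$.
The residues of $x\Omega/F,\dots,w\Omega/F$ pull back to eigenforms for $\mu_m^4$.
Viewed in $(\Q/\Z)^4$, their characters are the solutions $\chi$ of
\begin{equation}
\label{eq:chi}
\chi A=(2,1,1,1),\quad(1,2,1,1),\quad(1,1,2,1),\quad(1,1,1,2).
\end{equation}
The space $T=\NS(S)^\perp\subset H^2(S)$ is the smallest rational subspace
whose complexification contains the holomorphic $2$-forms.
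Pull-back embeds it into $H^2$ of the Fermat surface,
in which each non-trivial character of $\mu_m^4$ has multiplicity at most one \cite{Sh79}.
Hence $\dim T=53-\rho(S)$ is the total number of Galois conjugates of the characters \eqref{eq:chi}.
The conjugates of $\chi$ are the multiples $k\chi$ with $k$ prime to the order of $\chi$.

\subsection{Picard number 43}
\label{ss:43}

The surface
\[
x^4y+xy^4+xyz^3+zw^4=0
\]
has only rational double points by Lemma \ref{lem:rdp},
since the curve $xy(x^3+y^3+z^3)=0$ is nodal and transversal to $z=0$.
The solutions of \eqref{eq:chi} are
\[
\tfrac1{12}(5,1,3,3),\quad\tfrac1{12}(1,5,3,3),\quad\tfrac1{12}(1,1,7,3),\quad\tfrac16(1,1,1,3).
\]
The first two are conjugate, with $k=5$.
There are three orbits, of sizes $4$, $4$ and $2$, so $\rho=53-10=43$.

\subsection{Picard number 45}
\label{ss:45}

Consider
\[
F=yzw^3+xyz^3+wxy^3+zwx^3=0 .
\]
At a singular point, the equations $xF_x=\dots=wF_w=0$ force all four monomials to vanish,
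because $A$ is invertible. So at least two coordinates vanish.
By cyclic symmetry we may assume $x=y=0$, where $F_y=zw^3$, or $x=z=0$, where $F_z=yw^3$.
Hence only the four coordinate points are singular.
There the quadratic part has rank $2$, so they are of type $A$.

The solutions of \eqref{eq:chi} are $\chi=\frac1{15}(1,2,4,8)$
and its cyclic shifts $2\chi,4\chi,8\chi$.
They lie in a single orbit of size $8$, so $\rho=53-8=45$.

\subsection{Proof of Theorem \ref{thm}}

By \ref{ss:25}, \ref{ss:32}, \ref{ss:42} and \ref{ss:44},
each of the numbers $1,\dots,42$ and $44$ is the generic Picard number of a pencil over $\Q$.
By Lemma \ref{lem:spec} it is attained by a member defined over $\Q$.
The surfaces in \ref{ss:43} and \ref{ss:45} are defined over $\Q$ and give the other two values.
\qed

\end{document}
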